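\documentclass[leqno,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\P{{\bf P}}
\def\E{{\bf E}}
\def\z{{\mathbb Z}}
\def\ee{\mathrm{e}}

\begin{document}

\baselineskip=17pt

\vglue30pt

\centerline{\large\bf A short proof of the $n^{-2}$ decay}
\medskip
\centerline{\large\bf in the critical Derrida--Retaux model}

\bigskip
\bigskip

{\leftskip=1.5truecm \rightskip=1.5truecm \baselineskip=15pt \small

\noindent{\slshape\bfseries Summary.} Chen, Hu and Shi~\cite{CHS} showed that for a critical Derrida--Retaux system $(Y_n, \, n\ge 0)$ with a suitable exponential moment, $\P(Y_n\ge 1)$ and $\E(Y_n)$ are both $n^{-2+o(1)}$. We give a short and self-contained proof. It needs only a weighted third moment, and it places both quantities between two constant multiples of $n^{-2}$. The argument follows $m^k\,\P(Y_n=k)$ along the diagonals on which $n+k$ is constant, where this quantity is almost monotone.

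}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}
\label{s:intro}

A concrete case shows what is at stake.

\begin{example}
Let $Y_0$ equal $3$ with probability $\frac1{17}$ and $0$ otherwise. To obtain $Y_{n+1}$, add two independent copies of $Y_n$, and subtract $1$ if the sum is positive. It is predicted that $n^2\,\P(Y_n\ge 1)\to 4$. The results of \cite{CHS} place $n^2\,\P(Y_n\ge1)$ between two powers of $\log n$. Theorem \ref{t:main} below places it between two positive constants.\qed
\end{example}

In general, an integer $m\ge 2$ is given, together with a random variable $Y_0$ with values in $\z_+:=\{0,\,1,\,2,\ldots\}$. The Derrida--Retaux system is the sequence of laws determined by
\begin{equation}
    Y_{n+1}=(Y_n^{(1)}+\cdots+Y_n^{(m)}-1)^+, \qquad n\ge 0,
    \label{iteration}
\end{equation}
where the $Y_n^{(i)}$ are independent and distributed as $Y_n$. It arose from a spin glass model in Collet, Eckmann, Glaser and Martin~\cite{CEGM}, and from the depinning transition in Derrida and Retaux~\cite{DR}. The next result, quoted only as background, locates its phase transition.

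\bigskip

\noindent {\bf Theorem A (Collet et al.~\cite{CEGM}).} {\it Let $\E(Y_0\,m^{Y_0})<\infty$. Then $m^{-n}\,\E(Y_n)$ has a positive limit when $(m-1)\E(Y_0\,m^{Y_0})>\E(m^{Y_0})$, and $\E(Y_n)$ is bounded otherwise.}

\bigskip

From now on the system is {\it critical}:
\begin{equation}
    (m-1)\,\E(Y_0\,m^{Y_0})=\E(m^{Y_0})<\infty, \qquad \P(Y_0=0)>0 .
    \label{critical}
\end{equation}
The second condition only removes a trivial case. If $Y_0\ge1$ a.s., the first condition forces $m=2$ and $Y_0=1$ a.s.; then $Y_n=1$ for all $n$, so this case is tacitly excluded in \cite{CHS} as well.

The main theorem of \cite{CHS} states that if $\E(s^{Y_0})<\infty$ for some $s>m$, then $\P(Y_n\ge1)=n^{-2+o(1)}$ and $\E(Y_n)=n^{-2+o(1)}$. It is contained in the following statement.

\begin{theorem}
\label{t:main}
Assume \eqref{critical} and $\E(Y_0^3\,m^{Y_0})<\infty$. There are constants $0<c\le C<\infty$ such that
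$$
\frac{c}{n^2}\le \P(Y_n\ge 1)\le \E(Y_n)\le \frac{C}{n^2}, \qquad n\ge 1 .
$$
\end{theorem}

To our knowledge, the logarithmic factors in \cite{CHS} had not been removed before. The equivalence $\P(Y_n\ge1)\sim \frac{4}{(m-1)^2n^2}$, predicted in \cite{CEGM}, \cite{DR} and \cite{CDHLS}, is not proved here; for continuous-time counterparts, see \cite{DR}, \cite{HMP} and \cite{CDDS}.

The proof in \cite{CHS} works on the underlying tree. It counts open paths and pivotal vertices, couples the system with subcritical and supercritical ones, and calls on results from \cite{CDDHLS} and \cite{CS}. The proof below works with the laws of the $Y_n$ alone and uses no outside result. It has two ingredients.

The first is a set of estimates on the moment generating function. These are essentially due to Collet et al.~\cite{CEGM} and to Chen, Derrida, Hu, Lifshits and Shi~\cite{CDHLS}, and we reprove them in full. They show that $\sum_{j\ge n}\P(Y_j\ge1)=O(\frac1n)$, but they do not give the order of an individual term.

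The second ingredient, Lemma \ref{l:diagonal}, does. A positive value $k$ at time $j$ that meets only zeros reaches $0$ at time $z=j+k$; we call $z$ its {\it expiry date}. Two values with expiry dates $y$ and $z$ that are added at time $j$ produce the expiry date $y+z-j$. Thus a given pair of dates can produce a given third date {\it at one time $j$ only}. Summing the convolution in \eqref{iteration} over time therefore turns it into a product of masses, which the generating function controls. This is a discrete form of integration along characteristics for the continuum equation $\partial_tf=\partial_xf+\frac12 f*f$ of \cite{DR}. That technique is classical, and the same equation, up to a constant, underlies Simon's inverse spectral theory \cite{Simon}. What we add is its use to obtain two-sided pointwise bounds.

Section \ref{s:diagonal} proves Lemma \ref{l:diagonal}, and Section \ref{s:mgf} deals with the moment generating function. Sections \ref{s:ub} and \ref{s:lb} contain the two halves of Theorem \ref{t:main}, whose assumptions are in force throughout. The letters $c$ and $C$ denote positive finite constants that depend only on $m$ and the law of $Y_0$, and may change from line to line.

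\section{Expiry dates}
\label{s:diagonal}

Put
$$
f_n(k):=m^k\,\P(Y_n=k), \qquad q_n:=\P(Y_n=0), \qquad \kappa:=\prod_{n=0}^\infty q_n^{m-1} .
$$
Every $q_n$ is positive, since $q_{n+1}\ge q_n^m$. Lemma \ref{l:estimates} will show that $\kappa>0$. By \eqref{iteration},
\begin{equation}
    f_{n+1}(k)=\frac1m\sum_{k_1+\cdots+k_m=k+1} f_n(k_1)\cdots f_n(k_m), \qquad k\ge 1,
    \label{rec_f}
\end{equation}
the sum being over $\z_+^m$. We index the positive values by their expiry dates:
$$
u_n(z):=f_n(z-n) \quad\hbox{if } z>n, \qquad u_n(z):=0 \quad\hbox{if } z\le n .
$$
Sorting the terms of \eqref{rec_f} by the number $i$ of positive $k_r$ gives, for $z\ge j+2$,
\begin{equation}
    u_{j+1}(z)=q_j^{m-1}u_j(z)+\sum_{i=2}^m \frac1m\binom mi q_j^{m-i}
    \sum_{z_1+\cdots+z_i=z+(i-1)j} u_j(z_1)\cdots u_j(z_i).
    \label{rec_u}
\end{equation}

\begin{lemma}
\label{l:diagonal}
{\rm (i)} If $t\le n<z$, then $u_n(z)\ge \kappa\, u_t(z)$.

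{\rm (ii)} If $t<n<z$ and $v:=\max_{t\le j<n}u_j$, then
$$
u_n(z)\le u_t(z)+2^m\sum_{i=2}^m\ \sum_{z_1+\cdots+z_i\ge z} v(z_1)\cdots v(z_i).
$$

{\rm (iii)} If $t<n$, then $f_n(1)\ge \frac{\kappa^3}{2}\, J_{t,n}$, where
$$
J_{t,n}:=\sum_{y,\,z\le n,\ y+z>n+t} u_t(y)\,u_t(z)=\sum_{k,\,\ell\le n-t,\ k+\ell>n-t} f_t(k)f_t(\ell).
$$
\end{lemma}

\noindent {\it Proof.} (i) Keep only the first term in \eqref{rec_u}, and iterate.

(ii) In \eqref{rec_u}, bound $q_j$ by $1$, bound $u_j$ by $v$ in the inner sum, and add over $t\le j<n$. For fixed $i\ge2$, a tuple $(z_1,\ldots,z_i)$ satisfies $z_1+\cdots+z_i=z+(i-1)j$ for at most one $j$.

(iii) Keeping also the term $i=2$ in \eqref{rec_u}, we have for $j<n$,
$$
u_{j+1}(n+1)\ge q_j^{m-1}\Big(u_j(n+1)+\frac12\sum_{y+z=n+1+j}u_j(y)\,u_j(z)\Big).
$$
Hence
$$
f_n(1)=u_n(n+1)\ge \frac\kappa2\sum_{j=t}^{n-1}\ \sum_{y+z=n+1+j}u_j(y)\,u_j(z).
$$
A pair with $y,z\le n$ and $y+z>n+t$ appears here for $j=y+z-n-1$, which satisfies $t\le j<\min\{y,z\}\le n$. By (i), it contributes at least $\kappa^2u_t(y)u_t(z)$ to the double sum.\qed

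\section{Estimates from the moment generating function}
\label{s:mgf}

Lemma \ref{l:D} and Lemma \ref{l:estimates} (i)--(iii) are known from \cite{CDHLS}, which builds on \cite{CEGM}, and our proofs are a condensed version of the method of those papers. In particular, $(1-x)^2D_n(x)$ below is the function $\Delta_n(mx)$ of \cite{CDHLS}, and $m^{-k}h_n(k)$ is the quantity $\mu_n(k)$ of \cite{CHS}.

For $x\in[0,\,1]$, let $F_n(x):=\sum_{k\ge0}f_n(k)x^k$, and set
$$
\varepsilon_n:=F_n(1)-1, \qquad \Pi_n:=\prod_{j=0}^{n-1}F_j(1)^{m-1} \quad (\Pi_0:=1).
$$
Since $\varepsilon_n=\sum_{k\ge1}(1-m^{-k})f_n(k)$,
\begin{equation}
    \varepsilon_n\le \sum_{k\ge1}f_n(k)\le 2\varepsilon_n .
    \label{mass}
\end{equation}
By \eqref{iteration}, $\sum_k k^3f_n(k)$ is finite for every $n$, and for $x\in(0,\,1]$,
\begin{equation}
    F_{n+1}(x)=\frac{F_n(x)^m-q_n^m}{mx}+q_n^m .
    \label{rec_F}
\end{equation}
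Differentiating, and omitting the argument $x$, we find
\begin{equation}
    F_{n+1}-(m-1)xF_{n+1}'=\frac{F_n^{m-1}}{x}\,\big[F_n-(m-1)xF_n'\big]-\frac{1-x}{x}\,q_n^m .
    \label{rec_crit}
\end{equation}
At $x=1$, this shows that criticality is preserved: $(m-1)F_n'(1)=F_n(1)$ for all $n$. Consequently, for $k\ge0$,
\begin{equation}
    h_n(k):=\sum_{j=0}^k\big(1-(m-1)j\big)f_n(j)=\sum_{j>k}\big((m-1)j-1\big)f_n(j),
    \label{h}
\end{equation}
and the two expressions show that $0\le h_n(k)\le h_n(0)=q_n$. Define
$$
H_n(x):=\sum_{k\ge0}h_n(k)x^k, \qquad D_n(x):=(xH_n(x))'=\sum_{k\ge0}(k+1)h_n(k)x^k .
$$
By \eqref{h},
\begin{equation}
    D_n(1)=\sum_{j\ge1}\frac{j(j+1)}{2}\big((m-1)j-1\big)f_n(j)<\infty .
    \label{D(1)}
\end{equation}

\begin{lemma}
\label{l:D}
For $n\ge0$, we have $D_n(1)=\Pi_nD_0(1)$, and
$$
D_n(x)\ge (2x-1)^n\,\Pi_nD_0(x), \qquad x\in(\tfrac12,\,1).
$$
\end{lemma}

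\noindent {\it Proof.} Let $x\in(\frac12,\,1)$. We have $(1-x)H_n=F_n-(m-1)xF_n'$, so \eqref{rec_crit} reads $xH_{n+1}=F_n^{m-1}H_n-q_n^m$. Differentiate this, and substitute $xH_n'=D_n-H_n$ and $(m-1)xF_n'=F_n-(1-x)H_n$. The result is
\begin{equation}
    D_{n+1}=\frac{F_n^{m-1}}{x}\Big(D_n-(1-x)\frac{H_n^2}{F_n}\Big).
    \label{rec_D}
\end{equation}
Letting $x\uparrow1$ gives $D_{n+1}(1)=F_n(1)^{m-1}D_n(1)$, hence the first claim. Next,
$$
H_n(x)^2\le 2\sum_{k\ge0}h_n(k)x^k\sum_{j=0}^k h_n(j)\le 2q_nD_n(x)\le 2F_n(x)D_n(x).
$$
Moreover, $F_n^{m-1}$ is convex, and by criticality its tangent at $1$ is $x\mapsto xF_n(1)^{m-1}$; so $F_n(x)^{m-1}\ge xF_n(1)^{m-1}$. Thus \eqref{rec_D} yields $D_{n+1}(x)\ge(2x-1)F_n(1)^{m-1}D_n(x)$, and the second claim follows.\qed

\begin{lemma}
\label{l:estimates}
For $n\ge1$,

{\rm (i)} $c\,n^2\le\Pi_n\le C\,n^2$;

{\rm (ii)} $c/n\le\varepsilon_n\le C/n$;

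{\rm (iii)} $\sum_{k\ge1}k^3f_n(k)\le C\,n^2$;

{\rm (iv)} $\sum_{j\ge n}(1-q_j)\le C/n$. In particular, $\kappa>0$.
\end{lemma}

\noindent {\it Proof.} Apply Lemma \ref{l:D} with $x=1-\frac1{4n}$. Then $(2x-1)^n\ge\frac12$ and $D_0(x)\ge q_0$, while $D_n(x)\le(1-x)^{-2}=16n^2$. This gives $\Pi_n\le 32n^2/q_0$.

For $j\ge2$, the coefficient of $f_n(j)$ in \eqref{D(1)} is at least $j^3/3$. Hence
$$
\sum_{k\ge1}k^3f_n(k)\le m+3D_n(1)\le C\,\Pi_n, \qquad n\ge0,
$$
which proves (iii). By criticality, H\"older's inequality and \eqref{mass},
$$
\frac1{m-1}\le\sum_{k\ge1}kf_n(k)\le(2\varepsilon_n)^{2/3}(C\,\Pi_n)^{1/3} .
$$
So $\varepsilon_n\ge c\,\Pi_n^{-1/2}$, which gives the lower bound in (ii). It also gives
\begin{equation}
    \Pi_{n+1}-\Pi_n\ge\varepsilon_n\Pi_n\ge c\,\Pi_n^{1/2}, \qquad n\ge0 .
    \label{increment}
\end{equation}
We may take $c\le1$ here. As $\Pi_n\ge1$, it follows that $\Pi_{n+1}^{1/2}\ge\Pi_n^{1/2}+\frac c3$, which completes (i).

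At $x=1$, \eqref{rec_F} says that
\begin{equation}
    \varepsilon_{j+1}+\Big(1-\frac1m\Big)(1-q_j^m)=\frac{(1+\varepsilon_j)^m-1}{m}\le(1+\varepsilon_j)^{m-1}\varepsilon_j .
    \label{rec_eps}
\end{equation}
In particular, $\varepsilon_j/\Pi_j$ is non-increasing. By the first inequality in \eqref{increment},
$$
\Pi_n\ge\sum_{j<n}\varepsilon_j\Pi_j\ge\frac{\varepsilon_n}{\Pi_n}\sum_{j<n}\Pi_j^2\ge c\,\frac{\varepsilon_n}{\Pi_n}\,n^5 ,
$$
so $\varepsilon_n\le C\,\Pi_n^2/n^5\le C/n$. This completes (ii). Finally, \eqref{rec_eps} and (ii) yield $\frac12(1-q_j)\le\varepsilon_j-\varepsilon_{j+1}+Cj^{-2}$ for $j\ge1$. Summing over $j\ge n$ proves (iv).\qed

\bigskip

The last lemma of this section is needed only for the lower bound.

\begin{lemma}
\label{l:tail}
Let $\delta\in(0,\,\frac12)$ and $t:=\lfloor\delta n\rfloor$. Then, with $C$ independent of $\delta$,
$$
\limsup_{n\to\infty}\ \frac{n^3}{\Pi_t}\sum_{k>n/2}f_t(k)\le C\,\delta .
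$$
\end{lemma}

\noindent {\it Proof.} Let $n\ge8$, $x:=1-\frac1n$ and $T:=\sum_{k>n/2}f_t(k)$. For $\frac n4\le k\le\frac n2$, we have $1-x^k\ge1-\ee^{-1/4}$, and $h_t(k)\ge(\frac n2-1)T$ by \eqref{h}. Therefore,
$$
c\,n^3\,T\le\sum_{k\ge0}(k+1)h_t(k)(1-x^k)=D_t(1)-D_t(x).
$$
By Lemma \ref{l:D}, the right-hand side is at most $\Pi_t\,[D_0(1)-(1-\frac2n)^tD_0(1-\frac1n)]$. As $n\to\infty$, the bracket tends to $(1-\ee^{-2\delta})D_0(1)\le2\delta D_0(1)$.\qed

\section{Proof of Theorem \ref{t:main}: upper bound}
\label{s:ub}

The bound $\E(Y_n)\le C/n^2$ is obtained by multiplying the next inequality by $k$ and summing over $k$.

\begin{proposition}
\label{p:ub}
For $n\ge1$ and $k\ge1$,
$$
\P(Y_n=k)\le\frac{C\,n}{(n+k)^3}\,\frac1{m^k}\, .
$$
\end{proposition}

\noindent {\it Proof.} Let $K_n:=\sup_z z^3u_n(z)$. The claim is that $K_n\le Cn$. Note that $K_1<\infty$ by Lemma \ref{l:estimates}~(iii).

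Let $n\ge2$, $t:=\lceil n/2\rceil$ and $v:=\max_{t\le j<n}u_j$. Then $v(z)=0$ for $z\le t$. By Lemma \ref{l:diagonal}~(i),
$$
\kappa\,v(z)\le
\begin{cases}
f_{z-1}(1)\le m(1-q_{z-1}), & \hbox{if } t<z\le n,\\
f_n(z-n), & \hbox{if } z>n .
\end{cases}
$$
Lemma \ref{l:estimates} (ii)--(iv) and \eqref{mass} now give
\begin{equation}
    \sum_z v(z)\le\frac Cn, \qquad \sum_z z^3v(z)\le C\,n^2 .
    \label{v}
\end{equation}
If $i\le m$ and $z_1+\cdots+z_i\ge z$, then $z^3\le m^3(z_1^3+\cdots+z_i^3)$. So by Lemma \ref{l:diagonal}~(ii) and \eqref{v}, for $z>n$,
$$
z^3u_n(z)\le z^3u_t(z)+C\sum_{i=2}^m\Big(\sum_y y^3v(y)\Big)\Big(\sum_y v(y)\Big)^{i-1}\le K_t+C\,n .
$$
Thus $K_n\le K_t+C_1n$ for a constant $C_1$. Since $t\le2n/3$, induction gives $K_n\le\max\{K_1,\,3C_1\}\,n$.\qed

\section{Proof of Theorem \ref{t:main}: lower bound}
\label{s:lb}

Since $\varepsilon_n>0$, we have $\P(Y_n\ge1)>0$ for every $n$. It therefore remains to prove the following.

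\begin{proposition}
\label{p:lb}
We have $\liminf_{n\to\infty}n^2\,\P(Y_n=1)>0$.
\end{proposition}

\noindent {\it Outline of the proof.} Fix $n$, and consider the mass at time $j\le n$ whose expiry date is later than $n$:
$$
N_j:=\sum_{k>n-j}f_j(k).
$$
The ratio $N_j/\Pi_j$ is of order $n^{-3}$ at $j=n$, and is much smaller at $j=\lfloor\delta n\rfloor$ if $\delta$ is small. Up to a negligible error, it can increase only when two values that would each expire by time $n$ are added to form one that does not. Such pairs are counted by $J_{j,n}$, which Lemma \ref{l:diagonal}~(iii) bounds by a multiple of $f_n(1)$. So $f_n(1)$ cannot be too small.

\bigskip

\noindent {\it Proof.} {\bf Step 1. The increments of $N_j/\Pi_j$.} Let $1\le j<n$. By \eqref{rec_f},
$$
N_{j+1}=\frac1m\sum_{k_1+\cdots+k_m>n-j}f_j(k_1)\cdots f_j(k_m).
$$
The tuples with some entry larger than $n-j$ contribute at most $F_j(1)^{m-1}N_j$. Every other tuple has at least two positive entries. Among these, the tuples with exactly two contribute at most $mJ_{j,n}$, which is at most $Cf_n(1)$ by Lemma \ref{l:diagonal}~(iii). Those with three or more contribute at most $Cj^{-3}$, by \eqref{mass} and Lemma \ref{l:estimates}~(ii). Dividing by $\Pi_{j+1}\ge cj^2$, we obtain
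$$
\frac{N_{j+1}}{\Pi_{j+1}}\le\frac{N_j}{\Pi_j}+C\Big(\frac{f_n(1)}{j^2}+\frac1{j^5}\Big).
$$
Hence, for $1\le t<n$,
\begin{equation}
    \frac{N_n}{\Pi_n}\le\frac{N_t}{\Pi_t}+C\Big(\frac{f_n(1)}{t}+\frac1{t^4}\Big).
    \label{flux}
\end{equation}

{\bf Step 2. The two endpoints.} We have $N_n\ge\varepsilon_n$ by \eqref{mass}, so $N_n/\Pi_n\ge c\,n^{-3}$ by Lemma \ref{l:estimates} (i) and (ii). Take $t=\lfloor\delta n\rfloor$ with $\delta\in(0,\,\frac12)$. Then $N_t\le\sum_{k>n/2}f_t(k)$, so Lemma \ref{l:tail} applies. Multiplying \eqref{flux} by $n^3$ and letting $n\to\infty$, we get
$$
c\le C\,\delta+\frac C\delta\,\liminf_{n\to\infty}n^2f_n(1),
$$
with $c$ and $C$ independent of $\delta$. Choose $\delta$ so that $C\delta<c$. Since $f_n(1)=m\,\P(Y_n=1)$, this proves Proposition \ref{p:lb}, and with it Theorem \ref{t:main}.\qed

\end{document}
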